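# Complete Verification of Quantum Fault-Tolerance for Arbitrary Loops and Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symbolic verification of quantum fault-tolerance is known to be sound and complete for stabilizer gadgets whose loops keep no memory. We remove the restrictions on both the loops and the gates. Fault-tolerance, including termination under faults, is PSPACE-complete for gadgets with arbitrary nested loops and non-Clifford gates. For a broad class of stabilizer gadgets, we construct a single polynomial-size ∀∃ formula that is sound and complete. The class contains the conservative loops, for which completeness was open, and loops that run for exponentially many iterations. One fresh random bit per iteration in a loop guard already makes the problem PSPACE-hard.

## 1 Introduction

Large quantum computations will have to run on encoded qubits. Each logical operation is then a small program, called a *gadget*, whose own instructions may fail. A gadget is *fault-tolerant* if a few faults leave only a few errors [2,3]. This must hold for every placement of the faults, which makes it a natural target for automatic verification.

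Chen et al. [1] gave a verifier based on symbolic execution. Their main theorem concerns gadgets built from stabilizer operations. The verifier is sound and complete if the loops are *memory-less*, and sound if they are *conservative*. Completeness in the second case is left open, and other loops are not covered. The only non-Clifford gadget treated is one form of magic state distillation, again without completeness. To our knowledge, these restrictions have not been lifted since.

There are three obstacles. **(1)** A loop with memory carries errors between iterations, and the shortest failing execution can be exponentially long. **(2)** A fault can keep a loop from ever exiting, which a test on output states does not see. **(3)** With non-Clifford gates there may be infinitely many reachable states, with no short description.

We address them as follows. **First,** we express fault-tolerance, termination included, as two conditions on finitely many subspaces. **Second,** we introduce the *guard entropy* of a loop. When it is zero, any number of fault-free iterations can be replaced by one exact symbolic step. **Third,** for general gadgets we turn the two conditions into two rank equalities.

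Our contributions are:

1. A sound and complete polynomial-space verifier for gadgets with arbitrary loops and arbitrary algebraic gates (Theorem 3).
2. A sound and complete polynomial-size ∀∃ formula for stabilizer gadgets with *tame* loops, a class that extends both classes of [1] (Theorem 2).
3. Matching lower bounds, which hold for a single fault on the [[7,1,3]] code (Theorem 4).

| Gadgets | Chen et al. [1] | This paper (sound and complete in every row) |
|---|---|---|
| Stabilizer, memory-less loops | sound and complete | polynomial-size ∀∃ formula |
| Stabilizer, conservative loops | sound | polynomial-size ∀∃ formula |
| Stabilizer, tame loops (κ polynomial, Section 6.1) | not covered | Π₂ᵖ-complete |
| Stabilizer, arbitrary loops | not covered | PSPACE-complete |
| Arbitrary gates and loops | sound for one distillation scheme | PSPACE-complete |

The results are theoretical. We have not implemented the procedures.

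## 2 Background

### 2.1 Stabilizer Formalism

A *mixed stabilizer state* is the normalized projector onto the space fixed by a stabilizer group. Its *unsigned group* is that group with signs ignored.

**Fact 1** [4]. Mixed stabilizer states are closed under Clifford gates, adding a qubit in |0⟩, discarding a qubit, and projecting onto a possible outcome of a Pauli measurement. Generators are updated, and the possibility of an outcome is decided, in polynomial time. The unsigned group 𝒢 evolves independently of the signs:

- A gate conjugates 𝒢, and a new qubit adds its Z.
- Discarding a qubit keeps the elements that act trivially on it.
- Measuring P yields the group generated by P and the elements of 𝒢 that commute with P. The outcome is determined if P ∈ 𝒢 and uniform otherwise.

### 2.2 Quantum Error Correction

Fix t ≥ 1. Every code block is a stabilizer code of distance at least 2t+1. For a code state ψ, let 𝒮_{r₁,r₂,…}(ψ) be the span of the vectors Pψ, where P is a Pauli operator of weight at most rᵢ on block i. A state supported in this space has *at most rᵢ errors on block i* with respect to ψ. We write 𝒮_β when all the bounds equal β.

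### 2.3 Linear Algebra in Small Space

**Fact 2** [5,6,7]. Iterated products and ranks of rational matrices are computable in logspace-uniform NC², and hence in space O(log² L) on inputs of length L.

## 3 Related Work

**Verification of error correction.** The closest work is [1], whose language, fault model and fault-tolerance criteria we adopt. It builds on the symbolic execution of [8]. Related tools include a program logic for error correction [9], equivalence tests for stabilizer circuits [10], and a verifier for CNOT+T preparation circuits [11]. Shen and Zhong [12] prove Π₂ᵖ-completeness of a different problem, the fault equivalence of Clifford ZX diagrams, which have no loops.

**Analysis of quantum loops.** Recent work treats unbounded loops with automata [13], Hoare logic [14] and generating functions [15], without adversarial faults. Reachable subspaces and termination can be computed in time polynomial in the Hilbert space dimension [16,17]. Section 7 combines that method with the use of parallel linear algebra to save space, as in Watrous [18].

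**Loop acceleration.** Replacing many iterations by one symbolic step is a classical idea [19]. The growth of stabilizer groups under a periodic measurement schedule, used in Lemma 1, is familiar from dynamical codes [20]. Our contribution here is the guard entropy criterion, the exact rule it permits under faults, and the matching hardness result.

## 4 Formalism of Quantum Fault-Tolerance

### 4.1 Classical-Quantum Programs

Programs follow the grammar

S ::= skip | S₁;S₂ | q := |0⟩ | U(q̄) | x := measure q | x := e | x′ := f(x) | if b then S₁ else S₂ | repeat S until b.

Classical variables are bits or tuples of bits, and e and b are Boolean circuits. Gates come from a fixed finite set with algebraic entries, such as Clifford+T. The store starts at zero. Ancillas start in |0⟩ and are discarded at the end.

An oracle f, typically a decoder, is given by an assertion ∃u∀u′ χ(x,x′,u,u′), where χ is a circuit. The assertion permits at least one answer x′ for each x. For calls inside loops we require exactly one.

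### 4.2 Execution with Faults

Classical operations never fail. A faulty initialization or gate is an arbitrary channel on the same qubits. A faulty measurement is an arbitrary two-outcome instrument on the measured qubit.

An *s-fault instantiation* chooses faults and oracle answers as a function of the classical history, with at most s faults on each path. The histories form a tree, as in [1].

### 4.3 Fault-Tolerance

A gate gadget has a target logical unitary U, given by a circuit. For error correction, U = I. For preparation, the input space is trivial and U is the target state.

**Definition 1.** A gadget is *fault-tolerant* if the following holds for every code state ψ, every input with at most rᵢ errors on block i, and every s-fault instantiation with r+s ≤ t, where r = Σrᵢ.

1. The gadget terminates with probability 1.
2. The output has at most β errors on each block with respect to Uψ. Here β = r+s for gates and preparation, and β = s for error correction.

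For a measurement gadget, item 2 says instead that the outcome is distributed as a logical Z-basis measurement of ψ.

These are the criteria of [1], with termination made explicit. We do not assume that the gadget is correct in the absence of faults.

## 5 Discretization

As in [1], we reduce arbitrary faults to Pauli faults. We cover all inputs at once by the standard use of a Choi state [10]. Add reference qubits that the program never touches, and put

Φ = Σⱼ |j⟩ ⊗ |j̄⟩,  Φ_U = (I⊗U)Φ,

where |j̄⟩ runs over the logical basis.

A *control state* c = (ℓ,σ,r,s) consists of a program point, a store, the weight of the input error and a fault count. The ideal Kraus operators are the unitary of a gate, |0⟩⟨a| for an initialization, and |a⟩⟨a| for a measurement with outcome a, where a ∈ {0,1}.

**Definition 2.** An *elementary step* is one of the following:

- a classical transition;
- the application of an ideal Kraus operator K;
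- if r+s < t, the application of PKP′ for Paulis P, P′ on the qubits of the operation, which increases s by one.

An *elementary run* starts from PΦ⊗|0…0⟩, where P is a Pauli of weight r ≤ t on the input blocks. It takes elementary steps that keep the vector non-zero. Let V_c be the span of the vectors of all elementary runs that end in c.

For terminal c, define the *allowed space* W_c = 𝒮_β(Φ_U) ⊗ ℋ_anc. For a measurement gadget, W_c is the space in which the reference holds the reported outcome.

A control state is a *stop* if it is terminal, or if it is at an oracle call outside all loops. A step is *quiet* if it is fault-free and does not start at a stop. Write K_π for the operator of a sequence π of steps, and define

div(c,v) = lim_{j→∞} Σ_π ‖K_π v‖²,

where π ranges over the quiet sequences of length j from c. The sums are non-increasing in j, and the limit is a positive semidefinite quadratic form in v.

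**Theorem 1 (Discretization).** A gadget is fault-tolerant if and only if

- **(a)** V_c ⊆ W_c for every terminal c, and
- **(b)** div(c,v) = 0 for every c and every v ∈ V_c.

The proof is in Appendix A.

## 6 Symbolic Execution with Loop Acceleration

In this section, all gates and the target U are Clifford, or U is a stabilizer state in the case of preparation. We call these *stabilizer gadgets*.

Let n count the qubits, including the reference, let m count the bits, and put N = n+m. A *configuration* (σ,v) is a store together with a pure stabilizer state, taken up to a scalar. Counting tableaux shows that there are at most M = 2^{m+n(2n+1)} configurations.

### 6.1 Repeat-Until-Success

An *affine circuit* is a sequence of initializations, Clifford gates, measurements, affine assignments over GF(2), and Pauli gates conditioned on a bit. Regarding bits as dephased qubits, it defines a channel Λ on N wires.

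Let y be the bits read by a guard b. Let Y_k be the set of sequences (y₁,…,y_k) of their values that k consecutive applications of Λ can produce, starting from any store and state.

**Lemma 1 (Guard entropy).** There is an integer h ≥ 0, computable in polynomial time, such that |Y_{k+1}| = 2^h |Y_k| for all k ≥ N. In particular, if h = 0, then y₁,…,y_N determine all later values.

We call h the *guard entropy*. Measurements in the body may be random even when h = 0, since only the bits read by the guard matter.

**Lemma 2 (Powering).** Generators of the mixed stabilizer state Λ^k(σ,v) are computable in time polynomial in N, the circuit size and log k.

Both lemmas are proved in Appendix B.

**Definition 3 (Tame loops).** A loop `repeat B until b` is *tame* if it is of one of three kinds.

- **Memory-less.** Every iteration initializes each qubit of B, and overwrites each bit that B can modify, before any other use of it. From every configuration, some fault-free iteration makes b true.
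- **τ-prompt.** From no configuration can τ consecutive fault-free iterations all leave b false.
- **Predictable.** The loop comes with an affine circuit that has the same fault-free semantics as B and has guard entropy zero.

The *horizon* of the loop is 1, τ or N+1, respectively. Let κ be the largest product of horizons along a chain of nested loops, with κ = 1 if there are no loops.

A conservative loop in the sense of [1] exits after one fault-free iteration, so it is 1-prompt. Thus κ = 1 for both classes of [1]. We do not need the other requirements placed there on conservative loops: idempotence, non-adaptivity, resetting of bits, and absence of error propagation.

As in [1], the kind of each loop is a hypothesis. If B is itself affine, Lemma 1 decides predictability. Allowing a separate affine circuit lets B contain cat-state loops, or branches that are taken only after a fault.

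### 6.2 Compressed Runs

For a predictable loop with channel Λ, define

> **Stay(σ,v,k):** for no j ∈ {1,…,k} does a store satisfying b have non-zero probability in Λ^j(σ,v).

**Definition 4.** A *compressed run* starts like an elementary run. It may take elementary steps and also the following step.

> **(JUMP)** At the head of a predictable loop in configuration (σ,v), choose 1 ≤ k ≤ M and a configuration (σ′,v′) with |σ′⟩⊗v′ ∈ supp Λ^k(σ,v). If Stay(σ,v,k) holds, move to the head of the loop in configuration (σ′,v′).

**Lemma 3 (Compression).** Suppose that all loops are tame. There is a bound ν = O((t+1)κ|S|²) such that:

1. If a compressed run ends in control state c with vector v, then v ∈ V_c.
2. If an elementary run ends in (ℓ,σ,r,s) with vector v, then some compressed run of at most ν steps ends in (ℓ,σ,r,s′) with a non-zero multiple of v, where s′ ≤ s.

The proof is in Appendix C.

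### 6.3 Verification of Fault-Tolerance

A *violation certificate* is a compressed run of at most ν steps, ending in control state c and configuration (σ,v), of one of two types.

- **Type (a).** The state c is terminal. The certificate also gives a syndrome of the stabilizer generators of Φ_U that has non-zero probability on v, and that no Pauli of weight at most β per output block produces. For a measurement gadget, it gives instead a possible value of the reference that differs from the reported outcome.
- **Type (b).** The run ends at the head of a predictable loop, and Stay(σ,v,M) holds.

The verification condition states that no violation certificate exists.

### 6.4 Soundness and Completeness

**Theorem 2.** Given a stabilizer gadget with tame loops, one can construct a Boolean formula ∀X ∃Y F(X,Y) that is true if and only if the gadget is fault-tolerant. The construction takes time polynomial in the size of the instance and in κ.

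The proof is in Appendix C.

**Remark.** The formula of [1] inspects only terminated executions, so it corresponds to condition (a). For the loops considered there, our test of (a) uses neither the uniqueness of oracle answers nor the ability of a memory-less loop to exit.

## 7 Verifying Arbitrary Gates and Loops

We now drop all assumptions on the loops and allow non-Clifford gates and targets. This includes magic state preparation of any form expressible in the language.

**Theorem 3.** Fault-tolerance of an arbitrary gadget is decidable in polynomial space.

The proof, in Appendix D, builds three positive semidefinite matrices of exponential size. The support of R is the reachable space. The support of G is the allowed space. The kernel of E consists of the vectors that never reach a stop. The gadget is fault-tolerant exactly when

rank(G+R) = rank G  and  rank(ER) = rank R.  (1)

The next theorem shows that both upper bounds are optimal.

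**Theorem 4.** Consider gadgets for the logical identity on the [[7,1,3]] code, with t = 1, that are correct in the absence of faults. Deciding fault-tolerance is:

1. Π₂ᵖ-hard for stabilizer gadgets with one loop, which is affine with h = 0;
2. PSPACE-hard for stabilizer gadgets with one loop, which is affine with h = 1;
3. PSPACE-hard for stabilizer gadgets with one loop, which is deterministic but not affine;
4. C₌P-hard for loop-free Clifford+T gadgets.

The proof is in Appendix E. The general problem is therefore PSPACE-complete, and the tame case with polynomial κ is Π₂ᵖ-complete.

Items 2–4 show that zero entropy, affineness and Clifford gates are each needed for a polynomial-size ∀∃ formula, unless the polynomial hierarchy collapses. For item 4, this uses PH ⊆ NP^{C₌P} [23,24].

## 8 Case Study

The following examples are analysed by hand.

**A conservative loop that spreads errors.** Take two [[7,1,3]] blocks and a qubit from each, q₁ and q₂. Consider the identity gadget

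`repeat { CNOT(q₁,q₂); CNOT(q₁,q₂) } until true`.

The loop is conservative. One fault can leave a weight-two error, so the body fails the propagation test as defined in [1]. Yet that fault leaves at most one error on each block, so the gadget is fault-tolerant. The test is therefore not a necessary condition, while Theorem 2 accepts this gadget.

**Shor error correction with a sliding window.** Let each iteration measure the syndrome once, and exit when the last t+1 syndromes agree [3]. Bits carry over between iterations, so the loop is neither memory-less nor conservative. The checks commute, so it is (t+1)-prompt. With memory-less cat-state loops inside, κ = t+1.

**Gauge measurements.** Suppose the body measures the X-type and then the Z-type gauge operators of a CSS subsystem code, and the guard reads only stabilizer values. The body is random and not idempotent, but these values repeat, so h = 0. With the guard "the syndrome is zero", a detectable input error traps the loop forever. A type (b) certificate reports this, whereas post-selecting on the guard would hide it.

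**Exponentially long counterexamples.** Use the loop from item 1 of Appendix E, with the guard "all first bits are 1", followed by a logical X. With O(a² log a) bits, every violating run has at least 2^a iterations. No polynomial unrolling finds such a run, but one application of (JUMP) does.

## 9 Conclusion and Future Work

We gave a sound and complete verifier for gadgets with arbitrary loops and gates, and determined the complexity of the problem. For tame stabilizer loops, verification needs only one polynomial-size formula with the same quantifier pattern as in [1].

The general procedure takes exponential time, and solver performance on the new formula remains to be measured. The hard instances with h = 1 use a general Boolean guard. We leave open the complexity of affine loops with h > 0 whose guard is a conjunction of parity checks.

## Appendix A. Discretization (Proof of Theorem 1)

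### A.1 One Input Suffices

Consider the Paulis that obey given weight bounds, each at most t, on the blocks. Choose one representative Pᵢ for each syndrome that they produce. Two such Paulis with the same syndrome differ by a stabilizer up to phase, because their product has weight at most 2t on each block. The error space of any unit code vector φ therefore has the orthonormal basis {Pᵢφ}. The images of the code space under different Pᵢ are orthogonal.

**Lemma 4.** Let Θ be a linear map from the input code space to the space of all output and ancilla qubits, and let β ≤ t. Then (I⊗Θ)Φ ∈ 𝒮_β(Φ_U)⊗ℋ_anc if and only if Θψ ∈ 𝒮_β(Uψ)⊗ℋ_anc for every code state ψ.

*Proof.* The map Θ ↦ (I⊗Θ)Φ is injective. So the first condition says that Θ = Σᵢ PᵢU ⊗ |αᵢ⟩ for some ancilla vectors αᵢ, which implies the second.

Conversely, assume the second condition. For an ancilla basis {|e⟩}, write Θ = Σ_{i,e} PᵢΘ_{i,e} ⊗ |e⟩, where each Θ_{i,e} maps into the code space. Then Θ_{i,e}ψ is a multiple of Uψ for every ψ. Every vector is thus an eigenvector of U†Θ_{i,e}, so this operator is a scalar and Θ_{i,e} is a multiple of U. ∎

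For a measurement gadget with reported outcome x, the definition of W_c gives directly that (I⊗Θ)Φ ∈ W_c if and only if Θ|j̄⟩ = 0 for all j ≠ x.

### A.2 Necessity

Take an elementary run π with input error P and s faults. Consider the instantiation that follows its oracle answers, surrounds its faulty operations by the same Paulis, and has no other faults. This is an s-fault instantiation, and K_π is a Kraus operator of the path to one of its nodes.

If π terminates, apply Definition 1 to the inputs Pψ, and then Section A.1 to Θ = K_πP. The vector of the run lies in W_c. Taking spans gives (a).

Suppose that (b) fails. The zero set of div(c,·) is a subspace, so div(c,v) > 0 for the vector v of some elementary run. The instantiation above then diverges with positive probability on PΦ. The reduced state of PΦ is a mixture of the states P|j̄⟩, so it diverges on one of them. This contradicts Definition 1.

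### A.3 Sufficiency

Assume (a) and (b). Fix error bounds rᵢ and an s-fault instantiation with r+s ≤ t.

For any K ≠ 0, the operators PKP′ span a non-zero two-sided ideal of the matrix algebra, and hence the whole algebra. So every Kraus operator of the path to a node is a linear combination of operators K_π with the same classical history and the same number of faults. In particular, on input PΦ, the state at a node with control state c is supported in V_c.

*Error bound.* The input is supported on the span of the vectors Pψ with P of weight at most r. The bound β is monotone in r and s. Item 2 of Definition 1 now follows from (a), Lemma 4 and linearity.

*Termination.* Run the instantiation on PΦ, normalized. Call a node *fresh* if it is the root or is entered by a step that is not quiet.

A path has at most t+|S| steps that are not quiet, since an oracle call outside all loops is executed at most once. For each i, the nodes that are the i-th fresh node on their path form an antichain, so their probabilities sum to at most 1. The total probability of all fresh nodes is therefore finite.

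Group the nodes of depth j by their last fresh ancestor u. The group of u has probability at most the total weight of the quiet sequences of length j − depth(u) from u. This is bounded by the probability of u, and it tends to zero by (b). By dominated convergence, the probability of reaching depth j tends to zero.

The probability of divergence is a positive semidefinite form in the input. It vanishes on every PΦ, hence on every P|j̄⟩, and hence on their span.

*Measurement gadgets.* Let A_x be the effect of outcome x. The error spaces of the states |j̄⟩ are mutually orthogonal. By (a), A_x annihilates the error space of |j̄⟩ for j ≠ x. By termination, outcome x then has probability 1 on the error space of |x̄⟩.

So for a unit vector w = Σᵢ λᵢPᵢψ, the probability ⟨w|A_x|w⟩ is the squared norm of the component of w in the error space of |x̄⟩. This equals |⟨x̄|ψ⟩|². ∎

## Appendix B. Affine Circuits (Proofs of Lemmas 1 and 2)

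With bits regarded as qubits, every instruction of an affine circuit consists of adding qubits in |0⟩, applying Clifford gates and discarding qubits. For example, a measurement copies the qubit by CNOT gates into the cleared target bit and into a new qubit that is then discarded. Fact 1 therefore applies to Λ.

*Proof of Lemma 1.* Start from the maximally mixed state on all N wires. It has full support, so it produces exactly the sequences in Y_k.

Conditioned on such a sequence, the state is a mixed stabilizer state. By Fact 1, its unsigned group 𝒢_k does not depend on the sequence. Also 𝒢_{k+1} = Γ(𝒢_k), where Γ applies Λ and then measures y.

Each update rule in Fact 1 preserves inclusion of groups, so Γ is monotone. Since 𝒢₀ is trivial, 𝒢₀ ⊆ 𝒢₁ ⊆ ⋯. The ranks are at most N, and the chain is constant once two consecutive terms agree. Hence 𝒢_k = 𝒢_N for all k ≥ N.

The number of uniformly random outcomes among the bits of y_{k+1} depends only on 𝒢_k. For k ≥ N it is a constant h, and each sequence in Y_k has exactly 2^h extensions. We compute h by applying Γ a total of N+1 times. ∎

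*Proof of Lemma 2.* The Choi state of Λ is a mixed stabilizer state on 2N wires. To compose two channels, take the product of their Choi states, project the two middle registers onto Bell pairs, and discard those registers. The result is a non-zero multiple of the Choi state of the composition. By Fact 1, it is again a mixed stabilizer state on 2N wires, computable in polynomial time.

Repeated squaring gives Λ^k with O(log k) compositions. One more such operation applies it to (σ,v). ∎

## Appendix C. Soundness and Completeness (Proof of Theorem 2)

### C.1 Proof of Lemma 3, First Part

An elementary step from c to c′ maps V_c into V_{c′}. It remains to check (JUMP).

The state Λ^k(σ,v) is block diagonal in the store. Its block at σ′ is the sum of the operators K_π v v† K_π† over the fault-free executions π of B repeated k times that end in σ′. So v′ is a linear combination of the non-zero vectors K_π v.

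By Stay(σ,v,k), the guard is false after every iteration of each such execution. Each is therefore a sequence of elementary steps of the loop that returns to its head. Hence v ∈ V_c implies v′ ∈ V_{c′}.

### C.2 Proof of Lemma 3, Second Part

Among the elementary runs that end in (ℓ,σ,r,s′), with s′ ≤ s and with a multiple of v, take a shortest one. Within one execution of a loop, no configuration occurs twice at the head. Otherwise the part in between could be removed without adding faults.

*Memory-less loops.* In each iteration, the first operator on every qubit of B is an initialization. Faulty or not, it is a multiple of |a′⟩⟨a″| for bits a′ and a″. So iteration i acts on the qubits of B as |φᵢ⟩⟨aᵢ| for some basis string aᵢ. Hence k complete iterations act as a multiple of |φ_k⟩⟨a₁|.

Changing the Kraus indices of those first initializations in iteration k turns its operator into a non-zero multiple of |φ_k⟩⟨a₁|. Its classical behaviour does not depend on earlier iterations. This single iteration therefore reproduces the final store and vector, with no more faults. By minimality, each execution of the loop has at most one complete iteration.

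*Prompt loops.* Call a maximal sequence of consecutive complete fault-free iterations a *stretch*. A stretch of a τ-prompt loop has at most τ iterations by definition.

*Predictable loops.* Process these from the outermost inwards. In a stretch of N+k+1 iterations with k ≥ 1, keep the first N and the last one, and replace the middle k by a jump. We have k ≤ M because configurations do not repeat. The target configuration lies in the required support.

To verify Stay, let y₁,…,y_{N+k} be the guard values in the stretch. Any k applications of Λ, starting from the configuration after iteration N, extend y₁,…,y_N to an element of Y_{N+k}. By Lemma 1 this extension is unique, so it consists of the values in the stretch. The guard is false on each of them, because each of those iterations was followed by another.

*Length.* Mark every iteration that contains a fault or is unfinished. Each fault, and the end of the run, lies in at most |S| nested iterations. So at most (t+1)|S| iterations are marked. Their starts and ends cut the run into O((t+1)|S|) segments.

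Within a segment, each execution of a loop contributes at most one stretch. That stretch now has at most one jump, and no more iterations than the horizon. Each statement is therefore executed at most κ times in the segment, which has O(κ|S|) steps. The bound ν follows. ∎

### C.3 Certificates of Type (a)

Except for measurement gadgets, W_c is the sum of those joint eigenspaces of the generators of Φ_U whose syndromes are produced by a Pauli of weight at most β per output block. So for every kind of gadget, the extra data of a type (a) certificate exist exactly when v ∉ W_c.

If a certificate exists, then v ∈ V_c by Lemma 3, and (a) fails.

Conversely, if (a) fails, some elementary run ends with v ∉ W_c. Lemma 3 gives a short compressed run with the same vector and no more faults. Lowering the fault count does not enlarge the allowed space, so this run gives a certificate.

### C.4 Certificates of Type (b)

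Suppose that a certificate ends in (σ,v). If b could become true after some number of applications of Λ, a shortest run of the affine circuit achieving this would have distinct configurations after its iterations. It would have at most M iterations, contradicting Stay(σ,v,M).

So the loop never exits without a further fault. There are no stops inside a loop, and hence div(c,v) = ‖v‖² > 0. Since v ∈ V_c, condition (b) fails.

Conversely, suppose that (b) fails. Then div(c,v) > 0 at the end of some elementary run. Quiet steps define a finite Markov chain on pairs of a control state and a stabilizer state, with stops absorbing. This chain avoids stops forever with positive probability. It can therefore reach a closed, strongly connected class Z that contains no stop.

Every cycle uses the back edge of a loop. Choose a loop L whose back edge occurs in Z, such that no enclosing loop has its back edge in Z. No transition of Z exits L, because returning to L would need the back edge of an enclosing loop.

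Let (σ,v) be a configuration of Z at the head of L. No fault-free run from it exits L, so L is not memory-less. Some fault-free run from it completes arbitrarily many iterations, so L is not prompt. Hence L is predictable and Stay(σ,v,M) holds. This configuration is reached by an elementary run, so Lemma 3 yields a certificate.

### C.5 The Formula

Let X encode a candidate certificate. It lists the steps, the tableaux, the jump lengths in binary, and the existential witnesses of the oracle assertions. Its length is polynomial in the instance size and κ.

By Fact 1 and Lemma 2, the following are checkable in polynomial time: the elementary quantum steps, the support condition of each jump, and the possibility of the final syndrome or reference value. For the support condition, one checks that the generators of Λ^k(σ,v) fix |σ′⟩⊗v′.

Each remaining condition is universal, and a counterexample to it is checkable in polynomial time:

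- Stay is refuted by an index j in binary and a store.
- An oracle answer is refuted by a string u′.
- The final syndrome is refuted by a low-weight Pauli that produces it.

Let F(X,Y) state that X fails a polynomial-time check or that Y refutes one of these conditions. The Cook–Levin construction makes F a Boolean formula, with its auxiliary variables included in Y.

Then ∀X∃Y F holds exactly when no certificate exists. By Sections C.3 and C.4 and Theorem 1, this is equivalent to fault-tolerance. ∎

## Appendix D. Arbitrary Gates and Loops (Proof of Theorem 3)

Let ℋ be the direct sum of one copy of the qubit space for each control state. Its dimension D is at most exponential in the instance size. Regard a step from c to c′ with operator K as the operator |c′⟩⟨c|⊗K on ℋ.

Let ℱ(X) = Σ KXK†, summed over all elementary steps, and let 𝒬 be the same sum over quiet steps. Let R₀ = Σ vv†, summed over the initial vectors of elementary runs, each placed in its initial summand. Let Π project onto the summands of the stops. Define

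R = (id+ℱ)^D (R₀),  E = (id+𝒬†)^D (Π).

Let G be block diagonal. Its block is I at non-terminal c. At terminal c it is Σ_P (PΦ_U)(PΦ_U)† ⊗ I, summed over the Paulis of weight at most β per output block. For a measurement gadget, this block is the projector onto W_c. In both cases its support is W_c.

*Supports.* The support of a sum of positive semidefinite operators is the sum of their supports. So the support of (id+ℱ)^j(R₀) is spanned by the vectors of the runs with at most j steps. These spaces increase with j and are constant once two consecutive ones agree, which happens by j = D. Hence supp R = ⊕_c V_c.

The same argument for 𝒬† shows that the following are equivalent:

- v ∈ ker E;
- ΠK_πv = 0 for all quiet π of length at most D;
- ΠK_πv = 0 for all quiet π.

*Condition (a)* says that supp R ⊆ supp G. This is the first equality in (1).

*Condition (b).* The second equality in (1) says that supp R ∩ ker E = {0}.

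Suppose that the intersection is non-zero. Both spaces are direct sums over control states, so it contains a non-zero v in some V_c. No quiet sequence takes v to a stop, so div(c,v) = ‖v‖² and (b) fails.

Suppose that the intersection is zero. The form Σ_{|π|≤D} ‖ΠK_πv‖², summed over quiet π, is then positive definite on supp R. So it is at least ε‖v‖² there, for some ε > 0. Quiet steps preserve supp R and cannot continue from a stop. The total weight remaining after j(D+1) quiet steps is therefore at most (1−ε)^j‖v‖², and (b) holds.

By Theorem 1, fault-tolerance is equivalent to (1).

*Space.* All entries lie in a fixed number field that contains i, √2, the gate entries and their conjugates. Replace each entry by its rational matrix in the regular representation. This preserves sums and products, and multiplies every rank by the degree of the field.

The maps ℱ and 𝒬† are D²×D² matrices. Their entries, including the evaluation of oracle assertions, are computable in polynomial space. The vectors Φ and Φ_U are obtained from products of the gate matrices of a Clifford encoder and of the circuit for U.

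Thus (1) is decided by a constant number of stages, each consisting of sums, iterated products or ranks, on data of length 2^{poly}. By Fact 2, each stage uses polynomial space. The stages compose in polynomial space, because any intermediate bit can be recomputed when it is needed. ∎

## Appendix E. Lower Bounds (Proof of Theorem 4)

All four reductions use the gadget

`q := |0⟩; z := measure q; if z then { S′; if bad then X̄ }`.

Here S′ acts only on fresh ancillas and bits, `bad` is a Boolean expression, and X̄ is the logical X.

If z = 0, the data are untouched and the error bound holds. One fault can produce z = 1, and z = 1 requires a fault. Since t = 1, the input then has no errors and the rest of the run is fault-free. Moreover, X̄|0̄⟩ ∉ 𝒮₁(|0̄⟩).

Hence the gadget is fault-tolerant if and only if the fault-free S′ terminates almost surely and never ends with `bad` true.

**Item 1.** We reduce from the truth of ∀u∃u′ χ(u,u′), where u′ has a bits. We use cycles of prime length, as in [21].

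The program S′ samples u with Hadamard gates and measurements. It sets up cyclic registers whose lengths are the first a primes, each holding a single 1 in its first position. This takes O(a² log a) bits. The loop body rotates every register by one position. The guard is χ(u,u′), where u′ consists of the first bits of the registers. The expression `bad` is false.

The body is affine and deterministic, so |Y_k| is bounded and h = 0. By the Chinese remainder theorem, u′ runs through all assignments. The loop therefore terminates for every u exactly when the formula is true.

**Item 2.** Take a deterministic polynomial-space machine that always halts. It has p-bit configurations, an initial configuration w₀, a successor circuit `next` that fixes halting configurations, and an acceptance test `acc`.

The program S′ keeps a shift register (w,w′) of 2p bits, initially with w′ = w₀, and a one-hot cyclic counter of length p, initially at position 0. The loop body samples one uniform bit, shifts it into the register and rotates the counter. After every p iterations, the counter is at 0, w holds the previous w′, and w′ is uniformly random.

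The guard and the final test are

- b = (counter at 0) ∧ (w′ ≠ next(w) ∨ acc(w′)),
- `bad` = (w′ = next(w)) ∧ acc(w′).

The body is affine. The guard sees exactly one new random bit per iteration, so |Y_k| = Θ(2^k) and h = 1.

Every p iterations the loop exits with probability at least 1/2, so it terminates almost surely. It can end with `bad` true exactly when the sampled blocks can follow the machine's computation to an accepting configuration. So the gadget is fault-tolerant if and only if the machine rejects.

**Item 3.** For the same machine, let S′ be `w := w₀; repeat w := next(w) until halted(w)`, and let `bad` = acc(w).

**Item 4.** We use the interference argument of [22]. Deciding whether a Boolean circuit g on a bits is balanced is C₌P-complete.

Let S′ apply H^{⊗a} to |0^a⟩, apply the phase (−1)^{g(x)}, apply H^{⊗a} again, and measure. The phase is implemented exactly in Clifford+T by computing and uncomputing g with Toffoli gates. Let `bad` state that all outcomes are zero.

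This event has amplitude 2^{−a} Σ_x (−1)^{g(x)}. The gadget is therefore fault-tolerant exactly when g is balanced. ∎
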